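# A short proof of the Hoel–Szepessy theorem on Langevin dynamics derived from quantum mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoel and Szepessy showed that canonical quantum observables of a system coupled to a fast lattice heat bath are approximated by Langevin dynamics with an explicit rank one friction matrix. They quote a semiclassical estimate, and their own work is the elimination of the bath. We replace that work by Gronwall's inequality, one Gaussian interpolation and Plancherel's theorem. The hypotheses are unchanged, and the logarithm in their error bound disappears. A separate supplement proves the semiclassical estimate itself, uniformly in the bath, for the diagonalised Hamiltonian with smooth data.

## 1. Introduction

**Previous results.** Zwanzig [Z] reduced a system coupled to a harmonic bath to a generalized Langevin equation. Hoel and Szepessy [HS, Theorems 3.7 and 4.1] proved that, for a three-dimensional lattice bath, ordinary Langevin dynamics approximates this equation with weak error

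- $O(m\log m^{-1})$ for bath particles of small mass $m$;
- $O(\chi^{2\delta}\log\chi^{-1})$ for a bath of stiffness $\chi^{-1}$ and coupling $\chi^\delta$.

Their main result [HS, Theorem 5.2] combines these bounds with a semiclassical theorem of Kammonen, Plecháč, Sandberg and Szepessy [KPSS].

I know of no other proof of these rates. The white noise limits in [OP, Ng] concern kernels that are sums of exponentials. Lang and Lu [LaL] perturb the memory kernel but keep the noise fixed. For open quantum systems, stability under changes of the bath correlation function is studied in [MSHP, LiL].

The proof in [HS] evaluates the solution of the Kolmogorov backward equation along the non-Markovian path. It must then compute the correlation between that path and the noise. To do so it removes bath modes one at a time, represents the effect by a Green's function with memory, and perturbs the Green's function in turn. It also needs a priori bounds on the acceleration and a splitting of the memory integral.

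**What is new.** We use none of these steps. After one integration in time, the bath dynamics and the Langevin dynamics are the same integral equation with two different kernels $k$. The proof then consists of two facts.

1. Expectations are Lipschitz functions of $k\in L^1$ (Lemma 4).
2. The two kernels are close in $L^1$ (Lemma 5 and (9)).

This gives the errors $O(m)$ and $O(\chi^{2\delta})$. It works directly with a finite bath, so no limiting noise has to be constructed. The whole proof is in Sections 3–5. Section 6 is a supplement with no counterpart in [HS].

## 2. Setting and statements

Fix a temperature $T>0$ and a time $\tau>0$. The system variables are $z=(X,P)\in\mathbb R^{2N}$ and the bath variables are $y=(x,p)\in\mathbb R^{2n}$. The Hamiltonian is
$$
H=H_S+\frac{|p|^2}{2m}+\frac12\langle x-aX,V(x-aX)\rangle,\qquad H_S=\frac{|P|^2}{2}+\lambda(X). \tag{1}
$$
Here $a$ is an $n\times N$ matrix. (A constant added to $aX$ is removed by translating $x$.) The assumptions of [HS] are as follows.

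**(H1)** $\lambda\in C^3$ has bounded second and third derivatives.

**(H2)** $V=\chi^{-1}V_n$ and $a=\chi^\delta V_n^{-1}F_n$. Here $V_n=-c^2\Delta+\eta_n^2$, where $\Delta$ is the nearest neighbour Laplacian on the periodic cube $\{-\bar n/2,\dots,\bar n/2-1\}^3$. Moreover $n=\bar n^3$, $\eta_n\to0$ and $n\eta_n^2\to\infty$.

**(H3)** The rows $F_n(l)\in\mathbb R^N$ converge to limits $F(l)$, and $\sup_n\sum_l(1+|l|^2)|F_n(l)|<\infty$. The function
$$\beta(\theta)=\sum_{l\in\mathbb Z^3}F(l)e^{-il\cdot\theta},\qquad\theta\in[-\pi,\pi]^3,$$
vanishes where $|\nu(\theta)|>c$, with $\nu_i(\theta)=2c\sin(\theta_i/2)$.

Put $\varepsilon=\sqrt{\chi m}$ and $\gamma=\chi^{2\delta-1}\varepsilon$. We treat the two regimes of [HS] together. In both, $\varepsilon$ and $\gamma$ tend to zero.

| Regime | Parameters | $\gamma$ | $\gamma\varepsilon$ |
|---|---|---|---|
| light bath | $\chi=1$, $m\to0$ | $m^{1/2}$ | $m$ |
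| stiff bath | $m$ fixed, $\delta>1/4$, $\chi\to0$ | $\chi^{2\delta-1/2}m^{1/2}$ | $\chi^{2\delta}m$ |

The Langevin equation is
$$
dX=P\,dt,\qquad dP=-\nabla\lambda(X)\,dt-\gamma\kappa P\,dt+(2T\gamma\kappa)^{1/2}dW,\qquad \kappa=\frac{\beta(0)\beta(0)^{\mathsf T}}{4\pi c^3}. \tag{2}
$$
This $\kappa$ is the rank one matrix of [HS, Theorems 3.7 and 4.1]. The text before their Theorem 5.2 specifies the same matrix, although that theorem prints it as a scalar product.

Write $Z_t=(X_t,P_t)$. For an observable $A$, let $u_{\rm bath}(z)=\mathbb E A(Z_\tau)$ for the Hamiltonian flow of (1), started from $Z_0=z$ with the bath in its conditional Gibbs distribution. Let $u_{\rm Lang}(z)$ be the same expectation for (2). Constants $C$ never depend on $z$, $n$, $\varepsilon$ or the mass $M$ below.

**Theorem 1.** *Assume (H1)–(H3). Let $A\in C_c^2(\mathbb R^{2N})$ and $r\ge0$. For all small $\varepsilon$ and all $n\ge n_0(\varepsilon)$,*
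$$|u_{\rm bath}(z)-u_{\rm Lang}(z)|\le C\gamma\varepsilon\,(1+|z|)^{-r}.$$
*If $A\in C^2$ only has bounded first and second derivatives, this holds with $r=-1$.*

Letting $n\to\infty$ gives [HS, Theorems 3.7 and 4.1] without the logarithm.

### The quantum statement

Let $M$ be the ratio of the system's nuclear mass to the electron mass. Let $\operatorname{Op}$ be Weyl quantization with parameter $h=M^{-1/2}$. The quantum Hamiltonian is
$$\hat H=-\frac{h^2}{2}\Delta_X-\frac{h^2}{2m}\Delta_x+v(X,x),$$
where $v$ is a Hermitian $d\times d$ matrix.

Let $\Psi(X,x)$ be the unitary matrix of corrected eigenvectors of $v$ from [KPSS], and let $\bar H$ be the transformed symbol. In the model of [HS], $\bar H=\operatorname{diag}(H_1,\dots,H_d)$ up to $O(M^{-2})$. Each $H_j$ has the form (1), with its own data satisfying (H1)–(H3), and $e^{-H_j/T}$ is integrable.

For system observables $A=\operatorname{diag}(A_j(z))$ and $B=\operatorname{diag}(B_j(z))$, the quantum correlation is
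$$
\mathcal Q=\frac{\operatorname{tr}\big(e^{i\tau\hat H/h}\,\Psi\operatorname{Op}(A)\Psi^*\,e^{-i\tau\hat H/h}\;\Psi\operatorname{Op}(Be^{-\bar H/T})\Psi^*\big)}{\operatorname{tr}\operatorname{Op}(e^{-\bar H/T})}.
$$
Put
$$
q_j=\frac{\int e^{-H_j/T}}{\sum_i\int e^{-H_i/T}},\qquad \rho_j(z)=\frac{B_j(z)e^{-H_{S,j}(z)/T}}{\int e^{-H_{S,j}/T}}.
$$
The Gaussian integral over the bath does not depend on $z$. So the classical canonical correlation and its Langevin approximation are
$$
\mathcal C=\sum_jq_j\int u_{{\rm bath},j}\,\rho_j\,dz,\qquad \mathcal L=\sum_jq_j\int u_{{\rm Lang},j}\,\rho_j\,dz.
$$

The result that [HS] import is the following.

**Semiclassical theorem** ([KPSS], in the form quoted as [HS, Theorem 5.1]). *Suppose the eigenvalues of $v$ are everywhere distinct and tend to infinity at infinity. Suppose that, in mass-scaled coordinates, the following are bounded:*

- *the sup norms of the derivatives of order $\le2$ of the eigenvectors of $v$, and of order $\le3$ of the forces of the $H_j$;*
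- *the $L^2$ norms of $Be^{-\bar H/T}$ and of the derivatives of order $\le3$ of the $A_j$.*

*Then $|\mathcal Q-\mathcal C|\le C'/M$, where $C'$ depends on these bounds.*

**Theorem 2 (main theorem).** *Assume (H1)–(H3), $A_j\in C_c^2$ and $\rho_j\in L^2$ for every $j$. For all small $\varepsilon$ and all $n\ge n_0(\varepsilon)$,*
$$|\mathcal C-\mathcal L|\le C\gamma\varepsilon .$$
*Hence, under the hypotheses of [HS, Theorem 5.2], which include those of the semiclassical theorem,*
$$
\mathcal Q-\mathcal L=\begin{cases}O\big((mM)^{-1}+m\big)&\text{for the light bath},\\[2pt] O\big(M^{-1}+\chi^{2\delta}\big)&\text{for the stiff bath}.\end{cases}
$$

**Scope of the imported theorem.** The last assertion uses [KPSS] exactly as [HS] do, and three cautions apply to both uses.

1. Read literally, its hypotheses exclude a quadratic bath, and also nonzero observables independent of the bath. In this model it therefore serves as an assumed estimate.
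2. It does not say that $C'$ is uniform in $n$ and $\varepsilon$.
3. Conjugation by a nonconstant $\Psi$ produces a first order term $-h^2\Psi^*\nabla\Psi\cdot\nabla$, which is absent from the formula for $\bar H$ in [HS].

None of this affects Theorem 1 or the bound on $\mathcal C-\mathcal L$. I make no new claim about the third point. The following supplement settles the first two for the diagonalised Hamiltonian with smooth data, without using [KPSS].

**Theorem 3.** *Let $\Psi=I$, $\bar H=\operatorname{diag}(H_j)$ and $\hat H=\operatorname{Op}(\bar H)$, and assume (H1)–(H3). Suppose that $\lambda_j$ is smooth with bounded derivatives of all orders $\ge2$, that $A_j\in C_b^\infty$, and that $\rho_j$ is a Schwartz function. For small $\varepsilon$, $n\ge n_0(\varepsilon)$ and $M\ge(4\max_jc_j)^2/(T\varepsilon)^2$,*
$$|\mathcal Q-\mathcal L|\le C\,(M^{-1}+\gamma\varepsilon).$$

## 3. Both dynamics solve one equation

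Let $k$ be a continuous function on $[0,\tau]$ with values in the symmetric $N\times N$ matrices, and let $b$ be a continuous path in $\mathbb R^N$. Let $Z[k,b]$ be the solution of
$$
X_t=X_0+\int_0^tP_s\,ds,\qquad P_t=P_0-\int_0^t\nabla\lambda(X_s)\,ds-\int_0^tk(t-s)P_s\,ds+b_t, \tag{3}
$$
with $z=(X_0,P_0)$. By (H1) and the contraction principle, it exists, is unique, and is a $C^2$ function of $b$.

Call $k$ *admissible* if there is a continuous centred Gaussian process $b$ with
$$
\mathbb E\,b_tb_s^{\mathsf T}=T\Big(\int_0^tk+\int_0^sk-\int_0^{|t-s|}k\Big). \tag{4}
$$
In that case put $u[k](z)=\mathbb EA(Z_\tau[k,b])$.

**Langevin dynamics** is the case $k\equiv\gamma\kappa$, $b=(2T\gamma\kappa)^{1/2}W$. Thus $u_{\rm Lang}=u[\gamma\kappa]$.

**The bath dynamics** is handled by Zwanzig's computation. Put $\Omega=(V/m)^{1/2}$ and $\bar x=x-aX$. Hamilton's equations read
$$\dot P=-\nabla\lambda(X)+a^{\mathsf T}V\bar x,\qquad\dot{\bar x}=p/m-aP,\qquad\dot p=-V\bar x .$$
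The last two give
$$\bar x_t=\cos(t\Omega)\bar x_0+(m\Omega)^{-1}\sin(t\Omega)p_0-\int_0^t\cos((t-s)\Omega)\,aP_s\,ds .$$
Insert this in the first equation and integrate in $t$. The result is (3), with
$$
k_n(t)=a^{\mathsf T}V\Omega^{-1}\sin(t\Omega)a,\qquad b_t=a^{\mathsf T}V\Omega^{-1}\sin(t\Omega)\bar x_0+a^{\mathsf T}(1-\cos t\Omega)p_0. \tag{5}
$$
Under the Gibbs law, $(\bar x_0,p_0)$ is centred Gaussian with covariance $\Sigma_T=\operatorname{diag}(TV^{-1},TmI)$. Therefore
$$\mathbb E\,\dot b_t\dot b_s^{\mathsf T}=Ta^{\mathsf T}V\cos((t-s)\Omega)a=T\dot k_n(t-s).$$
Since $k_n$ is odd, integrating in $s$ and $t$ gives (4). Thus $u_{\rm bath}=u[k_n]$.

## 4. Expectations are Lipschitz in the kernel

Write $\|\cdot\|_1$ for the norm of $L^1(0,\tau)$.

**Lemma 4.** *Assume (H1), and let $A$ and $r$ be as in Theorem 1. There is $k_*\in(0,1]$ such that all admissible $k_0,k_1$ bounded by $k_*$ satisfy*
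$$|u[k_1](z)-u[k_0](z)|\le C(1+|z|)^{-r}\,\|k_1-k_0\|_1 .$$

*Proof.* Let $b^0,b^1$ be independent processes satisfying (4) for $k_0,k_1$. Every kernel $k$ below is bounded by $k_*$. Every noise $b$ below is continuous, centred and Gaussian, with $\mathbb E|b_t|^2\le2NT\tau$. For such $k$ and $b$, Gronwall's inequality gives
$$
|Z_t[k,0]|\le C(1+|z|),\qquad \mathbb E\,|Z_t[k,b]-Z_t[k,0]|^q\le C_q\quad(1\le q<\infty). \tag{6}
$$
Let $\varpi(z)\le1$ be the supremum of $\mathbb P(Z_\tau[k,b]\in\operatorname{supp}A)$ over all such $k$ and $b$.

*Step 1: change the friction.* Subtract the equations (3) for $k_1$ and $k_0$ with the same $b$. By (6) and Gronwall's inequality,
$$
\big(\mathbb E\,|Z_\tau[k_1,b]-Z_\tau[k_0,b]|^2\big)^{1/2}\le C(1+|z|)\,\|k_1-k_0\|_1. \tag{7}
$$
Since $A$ is Lipschitz, the Cauchy–Schwarz inequality gives
$$\big|\mathbb EA(Z_\tau[k_1,b^0])-\mathbb EA(Z_\tau[k_0,b^0])\big|\le C(1+|z|)\,\varpi(z)^{1/2}\,\|k_1-k_0\|_1 .$$

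*Step 2: change the noise.* Fix a grid in $[0,\tau]$. A piecewise linear path on this grid is $\sum_i\xi_i\phi_i$, where the $\xi_i$ are its coordinates at the grid points. Each $\phi_i$ is a hat function times a coordinate vector, so $\sum_i|\phi_i(t)|=N$.

For $Z=Z[k_1,\sum_i\xi_i\phi_i]$ and $\partial_i=\partial/\partial\xi_i$, put
$$G(\xi)=A(Z_\tau),\qquad S_1(t)=\sum_i|\partial_iZ_t|,\qquad S_2(t)=\sum_{i,l}|\partial_i\partial_lZ_t| .$$
Differentiating (3) once and twice, and summing, gives
$$S_1(t)\le N+C\int_0^tS_1,\qquad S_2(t)\le C\int_0^t(S_2+S_1^2).$$
So $S_1,S_2\le C$, *independently of the grid*. By the chain rule,
$$
\sum_{i,l}|\partial_i\partial_lG(\xi)|\le C\,\mathbf 1\{Z_\tau\in\operatorname{supp}A\}. \tag{8}
$$

We now use the Gaussian interpolation of Slepian and Kahane, in the quantitative manner of [Ch]. Let $\xi^0,\xi^1$ be the grid values of $b^0,b^1$, with covariance matrices $R^0,R^1$. Put $\xi^\mu=\sqrt{1-\mu}\,\xi^0+\sqrt\mu\,\xi^1$ for $0<\mu<1$. Gaussian integration by parts, $\mathbb E\,\xi_if(\xi)=\sum_lR_{il}\,\mathbb E\,\partial_lf(\xi)$, gives
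$$
\frac{d}{d\mu}\mathbb EG(\xi^\mu)=\frac12\sum_{i,l}(R^1_{il}-R^0_{il})\,\mathbb E\,\partial_i\partial_lG(\xi^\mu).
$$
By (4), $|R^1_{il}-R^0_{il}|\le3T\|k_1-k_0\|_1$. So by (8) the derivative is at most $C\varpi(z)\|k_1-k_0\|_1$ in absolute value.

Integrate in $\mu$ and refine the grid. The interpolated paths converge uniformly, and (6) gives uniform integrability. Hence
$$\big|\mathbb EA(Z_\tau[k_1,b^1])-\mathbb EA(Z_\tau[k_1,b^0])\big|\le C\varpi(z)\,\|k_1-k_0\|_1 .$$
Steps 1 and 2 prove the lemma for $r=-1$.

*Step 3: compact support.* The map $z\mapsto Z_\tau[0,0]$ is the flow of a Lipschitz vector field. Running it backwards gives $1+|z|\le C(1+|Z_\tau[0,0]|)$. By (7) with $b=0$, a bound of the same form holds for $Z_\tau[k,0]$ if $k_*$ is small.

If $A$ has compact support, (6) and Markov's inequality now give $\varpi(z)\le C_q(1+|z|)^{-q}$ for every $q$. Take $q=2r+2$. ∎

## 5. The lattice kernel, and the end of the proof

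By (H2), $\Omega=\sqrt{V_n}/\varepsilon$. So (5) becomes
$$k_n(t)=\gamma\int_0^{t/\varepsilon}K_n(s)\,ds,\qquad K_n(s)=F_n^{\mathsf T}V_n^{-1}\cos(s\sqrt{V_n})F_n .$$

**Lemma 5.** *The functions $K_n$ are uniformly bounded and converge pointwise to a function $K$ with*
$$\int_0^\infty(1+s)|K(s)|\,ds<\infty,\qquad\int_0^\infty K(s)\,ds=\kappa .$$

*Proof.* Let $\beta_n$ be the Fourier series of $F_n$. By (H3), $\beta_n\to\beta$ uniformly and $\beta\in C^2$. Plane waves diagonalise $V_n$, with eigenvalues $\omega_n(\theta)^2=|\nu(\theta)|^2+\eta_n^2$. Therefore
$$K_n(s)=\frac1n\sum_{\theta}\frac{\cos(s\omega_n(\theta))}{\omega_n(\theta)^2}\operatorname{Re}\big(\beta_n\beta_n^*\big)(\theta),$$
where $\theta$ runs over $(2\pi/\bar n)\mathbb Z^3\cap[-\pi,\pi)^3$.

The term $\theta=0$ is $O(1/(n\eta_n^2))$, which tends to zero. Since $|\nu(\theta)|\ge2c|\theta|/\pi$, the other terms form the integral of a step function dominated by $C|\theta|^{-2}$. This is locally integrable in three dimensions. So the $K_n$ are uniformly bounded and dominated convergence applies.

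As in [HS], change variables from $\theta$ to $\nu$. The limit is
$$K(s)=\int_{\mathbb R^3}\frac{\cos(s|\nu|)}{|\nu|^2}\,\Phi(\nu)\,d\nu,\qquad\Phi=\operatorname{Re}(\beta\beta^*)\prod_{i=1}^3\frac1{\pi\sqrt{4c^2-\nu_i^2}} .$$
By (H3), $\Phi$ is $C^2$ and supported in $|\nu|\le c$. In polar coordinates,
$$K(s)=\frac12\int_{\mathbb R}e^{is\omega}S(\omega)\,d\omega,\qquad S(\omega)=\int_{\mathbb S^2}\Phi(\omega\sigma)\,d\sigma,$$
because $S$ is even.

Since $S\in C_c^2(\mathbb R)$, Plancherel's theorem gives $(1+s^2)K\in L^2$. By Cauchy–Schwarz, $(1+|s|)K\in L^1$. Finally, Fourier inversion gives
$$\int_0^\infty K=\frac\pi2S(0)=\frac\pi2\cdot4\pi\cdot\frac{\beta(0)\beta(0)^{\mathsf T}}{(2\pi c)^3}=\kappa .\qquad∎$$

**Proof of Theorem 1.** Fix $\varepsilon$. By Lemma 5, $k_n(t)\to\gamma\int_0^{t/\varepsilon}K$ uniformly on $[0,\tau]$. So for small $\varepsilon$ and large $n$, both $k_n$ and $\gamma\kappa$ are bounded by $C\gamma\le k_*$. Moreover,
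$$
\lim_{n\to\infty}\|k_n-\gamma\kappa\|_1=\gamma\int_0^\tau\Big|\int_{t/\varepsilon}^\infty K\Big|\,dt\le\gamma\varepsilon\int_0^\infty s|K(s)|\,ds. \tag{9}
$$
Apply Lemma 4 to $u_{\rm bath}=u[k_n]$ and $u_{\rm Lang}=u[\gamma\kappa]$. ∎

**Proof of Theorem 2.** Apply Theorem 1 to each $H_j$ with $r=N+1$. The weight $(1+|z|)^{-N-1}$ is in $L^2(\mathbb R^{2N})$, and $\sum_jq_j=1$. So
$$|\mathcal C-\mathcal L|\le\sum_jq_j\,\|u_{{\rm bath},j}-u_{{\rm Lang},j}\|_{L^2}\,\|\rho_j\|_{L^2}\le C\gamma\varepsilon .$$
The hypotheses of [HS, Theorem 5.2] include $A_j\in C_c^\infty$ and $Be^{-\bar H/T}\in L^2$, and the latter implies $\rho_j\in L^2$. Now add the semiclassical bound on $|\mathcal Q-\mathcal C|$, using $M^{-1}\le(mM)^{-1}$ for the light bath. ∎

This completes the proof of the main theorem.

## 6. Supplement: proof of Theorem 3

Theorem 1 with $r=-1$ gives $|\mathcal C-\mathcal L|\le C\gamma\varepsilon$. It remains to prove $|\mathcal Q-\mathcal C|\le Ch^2$. Both quantities are averages over $j$ with weights $q_j$, so we may take $d=1$.

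Let $g_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Put
$$w(z,y)=\rho(z)\,g_{\Sigma_T}\big(y-(aX,0)\big),\qquad\hat w=(2\pi h)^{N+n}\operatorname{Op}(w).$$
Let $U_t(z,y)=A(Z_t)$ along the Hamiltonian flow started at $(z,y)$. Then $\partial_tU_t=LU_t$, where $L$ is the Liouville operator of (1). With $\hat A_\tau=e^{i\tau\hat H/h}\operatorname{Op}(A)e^{-i\tau\hat H/h}$, we have
$$\mathcal Q=\operatorname{tr}(\hat A_\tau\hat w),\qquad\mathcal C=\int U_\tau w .$$

We use three standard facts about Weyl quantization $\operatorname{Op}_z$ in the $2N$ system variables alone. There is $\ell=\ell(N)$ such that, for $h\le1$ and $[f]=\max_{|\alpha|\le\ell}\|\partial_z^\alpha f\|_\infty$:

- **(W1)** $\|\operatorname{Op}_zf\|\le C[f]$.
- **(W2)** $\|\frac ih[\lambda,\operatorname{Op}_zf]+\operatorname{Op}_z(\nabla\lambda\cdot\nabla_Pf)\|\le Ch^2[f]$.
- **(W3)** $(2\pi h)^N\|\operatorname{Op}_zf\|_{\rm tr}\le C\sum_{|\alpha|\le\ell}h^{|\alpha|/2}\|\partial_z^\alpha f\|_{L^1}$.

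The first two are the Calderón–Vaillancourt theorem and the Moyal expansion; see [Zw, Chapter 4] and [BR]. The third is the trace norm bound of [DS, Chapter 9], rescaled by $z\mapsto\sqrt h\,z$.

In the bath variables we use coherent states, for which the bounds do not depend on $n$. The correction $1-D$ in Step 4 is that of Keller and Lasser [KL], applied here to the bath only.

**Step 1: coherent states.** The ground state of the free bath has Wigner function $g_{\Sigma_0}$, where
$$\Sigma_0=\tfrac h2\operatorname{diag}\big((m\Omega)^{-1},m\Omega\big).$$
Put $D=\frac12\nabla_y\cdot\Sigma_0\nabla_y$, so that $e^D$ is convolution with $g_{\Sigma_0}$ in $y$. Let $\Pi_y$ be the projection onto the ground state translated by $y$. Its Weyl symbol is $(2\pi h)^ng_{\Sigma_0}(\cdot-y)$. Hence
$$
\operatorname{Op}(e^Df)=\int\operatorname{Op}_z\big(f(\cdot,y)\big)\otimes\Pi_y\,\frac{dy}{(2\pi h)^n},\qquad\int\Pi_y\,\frac{dy}{(2\pi h)^n}=I. \tag{10}
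$$
By the second identity and Cauchy–Schwarz, any operator $\int R(y)\otimes\Pi_y\,dy/(2\pi h)^n$ has norm at most $\sup_y\|R(y)\|$.

The symbol $H-\lambda$ is quadratic, so its commutators are given exactly by Poisson brackets. Thus (W1) and (W2) yield
$$
\|\operatorname{Op}(e^Df)\|\le C[f],\qquad\Big\|\frac ih[\hat H,\operatorname{Op}(e^Df)]-\operatorname{Op}(Le^Df)\Big\|\le Ch^2[f], \tag{11}
$$
where the supremum in $[f]$ now also runs over $y$.

**Step 2: the state has bounded trace norm.** For large $n$ we have $\|\Omega\|\le4c/\varepsilon$. So the assumption on $M$ gives $h\|\Omega\|\le T$, and hence $\Sigma_0\le\frac12\Sigma_T$. Therefore $w=e^Df$ with
$$f=\rho(z)\,g_{\Sigma_T-\Sigma_0}\big(y-(aX,0)\big).$$

An $X$-derivative of order $i$ of the Gaussian factor has $L^1(dy)$ norm at most $C|a^{\mathsf T}Va|^{i/2}$. Indeed, after a linear change of variables it is a derivative of the standard Gaussian within a subspace of dimension at most $N$, along vectors of length at most $(2|a^{\mathsf T}Va|/T)^{1/2}$.

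Also $|a^{\mathsf T}Va|=(\gamma/\varepsilon)|K_n(0)|\le C/h$. Now (10) and (W3) give $\|\hat w\|_{\rm tr}\le C$.

**Step 3: bath derivatives are small.** Put $D_1=\frac h2\nabla_P\cdot a^{\mathsf T}\Omega\nabla_x$ and $J(t)=a^{\mathsf T}V\sin(t\Omega)a$. We claim that $\|J\|_1\le C$ and
$$
[U_t]\le C,\quad[DU_t]\le Ch,\quad[D^2U_t]\le Ch^2,\quad[DD_1U_t]\le Ch^2(1+|J(t)|). \tag{12}
$$

The proof of Lemma 5, with sine in place of cosine, shows that $J(t)$ converges boundedly as $n\to\infty$ to
$$\frac\gamma\varepsilon\int_0^\infty\sin(\omega t/\varepsilon)S(\omega)\,d\omega .$$
One integration by parts bounds this by $C\gamma/(\varepsilon+t)$. So $\|J\|_1\le C\gamma\log(1/\varepsilon)\le C$ for large $n$.

Let $b^y$ be the path in (5) with $(\bar x_0,p_0)$ replaced by $y$. It is linear in $y$, and
$$U_t=A(Z_t),\qquad Z=Z[k_n,\,b^y-k_n(\cdot)X].$$
Let $\xi$ be a random vector with density $g_{\Sigma_0}$. Let $e_i=(\Omega a_i,0)$, where $a_i$ is the $i$th column of $a$. Write $\partial_\xi$ and $\partial_{e_i}$ for the corresponding directional derivatives in $y$. Then
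$$D=\tfrac12\mathbb E\,\partial_\xi^2,\qquad D^2=\tfrac1{12}\mathbb E\,\partial_\xi^4,\qquad D_1=\tfrac h2\sum_{i=1}^N\partial_{P_i}\partial_{e_i}.$$
By (5), $b^{e_i}$ is the $i$th column of $J$, and $\mathbb E|b^\xi_t|^2=h\operatorname{tr}\int_0^tJ\le Ch$.

For derivatives of positive total order and every $q<\infty$, it follows that
$$
\|\partial_z^\alpha\partial_\xi^sZ_t\|_{L^q(\mathbb P)}\le Ch^{s/2},\qquad\|\partial_z^\alpha\partial_\xi^s\partial_{e_i}Z_t\|_{L^q(\mathbb P)}\le Ch^{s/2}(1+|J(t)|),
$$
uniformly in $(z,y)$. For first derivatives, this is Gronwall's inequality applied to the differentiated equation (3). A higher derivative solves the same linear equation, with a source bounded by time integrals of products of lower derivatives. Each differentiation occurs in exactly one factor of each product. Induction, with the inequalities of Hölder and Gronwall, proves the bounds. The chain rule then gives (12).

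**Step 4: propagation.** The part of $L$ whose coefficients depend on $y$ is
$$a^{\mathsf T}Vx\cdot\nabla_P+m^{-1}p\cdot\nabla_x-Vx\cdot\nabla_p .$$
We have $[D,x]=\frac h2(m\Omega)^{-1}\nabla_x$ and $[D,p]=\frac h2m\Omega\nabla_p$. So the contributions of the last two terms to $[D,L]$ cancel, and $[D,L]=D_1$. Since $D_1$ commutes with $D$, we get $[e^D,L]=e^DD_1$, and hence
$$[e^D(1-D),L]=-e^DDD_1 .$$

Put $\tilde U_t=e^D(1-D)U_t$. Then $\tilde U_0=A$, because $A$ does not depend on $y$, and
$$\partial_t\tilde U_t=L\tilde U_t-e^DDD_1U_t .$$
By (11) and (12),
$$\Big\|\partial_t\operatorname{Op}(\tilde U_t)-\frac ih[\hat H,\operatorname{Op}(\tilde U_t)]\Big\|\le Ch^2(1+|J(t)|).$$
Apply Duhamel's formula on Schwartz space, which the propagator of a smooth subquadratic Hamiltonian preserves. It gives $\|\hat A_\tau-\operatorname{Op}(\tilde U_\tau)\|\le Ch^2$.

Finally, $e^D(1-D)-1=-\int_0^1\mu\,e^{\mu D}D^2\,d\mu$, so $\|\tilde U_\tau-U_\tau\|_\infty\le Ch^2$ by (12). Since $\operatorname{tr}(\operatorname{Op}(\tilde U_\tau)\hat w)=\int\tilde U_\tau w$, we conclude that
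$$|\mathcal Q-\mathcal C|\le\|\hat A_\tau-\operatorname{Op}(\tilde U_\tau)\|\,\|\hat w\|_{\rm tr}+\|\tilde U_\tau-U_\tau\|_\infty\|\rho\|_{L^1}\le Ch^2 .\qquad∎$$
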